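\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}_0}
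\newcommand{\hS}{\widehat{\mathcal{S}}_0}
\newcommand{\cW}{\mathcal{W}_0}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Av}{\mathrm{Av}^{\epsilon}}

\begin{document}

\title[LDP for temporal motifs]{Large Deviations for Temporal Motifs of Rapidly Evolving Markovian Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study dense directed random graphs on $n$ vertices whose edges flip at rates of order $a(n)\to\infty$. Bhamidi, Budhiraja and Ray proved a large deviation principle (LDP) in the cut metric for moving-window averages of such graphs, and asked for an LDP for time-averaged homomorphism densities. We prove an LDP with an explicit rate function for the process itself, in the topology generated by all temporal motif densities. The rate kernels need only converge in $L^1$, and for such kernels we give a necessary and sufficient condition for the LDP. The edges may interact through the Glauber dynamics of an exponential random graph model. As consequences we obtain the cut-metric theorem under these weaker hypotheses, an LDP for the occupation measure of the graphon process, and an answer to the question on homomorphism densities. For constant rates we solve the time-averaged upper tail problem for every oriented graph.
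\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the rare behavior of a dense directed random graph on $n$ vertices whose edges appear and disappear at rates of order $a(n)$, where $a(n)\to\infty$. We identify the graph at time $s$ with its graphon $H^n_s$ (see \cite{Lov}). Our aim is a single large deviation principle (LDP) from which the large deviations of time-integrated network statistics, linear or not, can be read off.

For static graphs this role is played by the theorem of Chatterjee and Varadhan \cite{CV}. It has been extended to inhomogeneous graphs \cite{DS,DM,Mar} and to weighted graphs \cite{DiZ}. For edges that flip at rates of order one, Braunsteins, den Hollander and Mandjes \cite{BHM} proved a sample path LDP with speed $n^2$.

Our starting point is the work of Bhamidi, Budhiraja and Ray \cite{BBR} on the regime $a(n)\to\infty$. For independent edges they prove an LDP with speed $a(n)n^2$ for $H^n$ in the weak topology of $L^2$ (their Theorem 3.3). They show that there is no nontrivial LDP in Skorokhod space (Propositions 3.5 and 3.13). Their main result is an LDP in the cut metric for moving-window averages of $H^n$ (Theorem 3.15). There are two reasons to go further.

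\begin{enumerate}[\upshape (a)]
\item \textbf{Nonlinear statistics.} A graph that oscillates between two states has the same window averages as a graph resting between them, but a different average number of triangles. An LDP for time-averaged homomorphism densities is left open in \cite[Remark 3.21]{BBR}.
\item \textbf{General dynamics.} The cut-metric theorem of \cite{BBR} requires rates that are bounded below, left-continuous in time and convergent uniformly in time. It also requires independent edges. Dependent edges are proposed as a next step in \cite[Remark 2.6]{BBR}.
\end{enumerate}

Theorem \ref{thm:main} addresses both points. We observe the network at randomly sampled vertices and times, and prove an LDP for the law of the sample. This records every temporal motif, including motifs that involve several times and motifs that use the same pair of vertices repeatedly. The rate function is the mean Donsker--Varadhan cost \cite{DV} of the conditional probability of one sampled edge given the rest of the sample. The rates need only converge in $L^1$. The upper bound then always holds, and the lower bound holds if and only if most edges can be flipped at subexponential cost. The edges may interact as in an exponential random graph model. The results of Sections \ref{sec:rescut}--\ref{sec:resdyn} follow by contraction.

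The proof uses neither the stochastic control representation of \cite{BBR} nor their lifting argument based on the regularity lemma. It draws on several known ideas. Describing limits by exchangeable samples is standard for graphs and hypergraphs \cite{DJ,ES,Kal}; see \cite{Cra,GB} for other limit theories of dynamic and multilayer networks. Our upper bound rests on a Feynman--Kac estimate of the kind used for hydrodynamic limits \cite[Appendix 1]{KL}. Our lower bound combines de Finetti's theorem in the time index with the Donsker--Varadhan change of measure, which \cite{BBR} applies edge by edge. Joint limits of large size and long time, and the dynamical phase transitions that accompany them, were studied for exclusion processes in \cite{BGL}.

\subsection{Organization of the paper}
Section \ref{sec:set} defines the model. Section \ref{sec:res} states the results and compares them with earlier work. The rest of the paper contains the proofs, whose order is described in Section \ref{sec:org}.

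\section{Setting}\label{sec:set}

Fix $T\in(0,\infty)$ and let $\Gamma=[0,1]^2\times[0,T]$. Let $\cS$ and $\cW$ be the sets of measurable functions from $[0,1]^2$ and from $\Gamma$, respectively, to $[0,1]$. No symmetry is imposed, and we write $\phi_s=\phi(\cdot,\cdot,s)$. Let $Q^n_1,\dots,Q^n_n$ be the consecutive intervals of length $1/n$ that partition $[0,1]$. For $e=(i,j)\in[n]^2$ put $Q^n_e=Q^n_i\times Q^n_j$. A directed graph $\eta\in\Omega_n:=\{0,1\}^{[n]^2}$ has graphon $h_\eta=\sum_e\eta_e\one_{Q^n_e}$. We write $\eta^e$ for $\eta$ with the edge $e$ flipped, and $\eta^{e,0},\eta^{e,1}$ for $\eta$ with $\eta_e$ set to $0$ or $1$.

For a finite loopless directed graph $F$ and $f\in\cS$, let
\[
\ft(F,f)=\int_{[0,1]^{V(F)}}\prod_{(u,w)\in E(F)}f(x_u,x_w)\,dx .
\]
We call $F$ \emph{oriented} if it contains no pair of opposite edges.

For $e\in[n]^2$ let $\beta^n_e=(\beta^{n,+}_e,\beta^{n,-}_e)$ be a pair of nonnegative integrable functions on $[0,T]$, and put $\beta^n(x,y,s)=\beta_e^n(s)$ for $(x,y)\in Q^n_e$. For $v=(v^+,v^-)$ we write $|v|=|v^+|+|v^-|$. The following assumption is in force throughout.

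\begin{assump}\label{ass}
The kernels $\beta^n$ converge in $L^1(\Gamma)$ to some $\beta=(\beta^+,\beta^-)$.
\end{assump}

To describe the interaction, fix oriented graphs $G_1,\dots,G_{l_0}$ on a common vertex set $[\ell]$, $\ell\ge2$, and real numbers $\gamma_1,\dots,\gamma_{l_0}$. Let
\[
\Phi(f)=\sum_l\gamma_l\,\ft(G_l,f),\qquad
\nabla^n_e(\eta)=n^2\big(\Phi(h_{\eta^{e,1}})-\Phi(h_{\eta^{e,0}})\big).
\]
For each $l$ and each edge of $G_l$, relabel the vertices so that this edge becomes $(1,2)$, and form the monomial $\gamma_l\prod y_{uw}$ over the remaining edges. Let $\chi$ be the sum of these monomials. It involves neither $y_{12}$ nor $y_{21}$. The derivative of $\Phi$ is
\[
D\Phi(f)(x_1,x_2)=\int\chi\big((f(x_u,x_w))_{u\ne w}\big)\,dx_3\cdots dx_\ell .
\]
Both $|\nabla^n_e|$ and $|D\Phi|$ are at most $C_\Phi:=\sum_l|\gamma_l||E(G_l)|$.

Fix a continuous $r:\RR\to(0,\infty)$ with $r(0)=1$ and $r(z)=e^zr(-z)$. Choose $R\ge1$ such that $1/R\le r\le R$ on $[-C_\Phi,C_\Phi]$. For a pair $v$ we write
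\[
v[z]=\big(v^+r(z),\,v^-r(-z)\big).
\]

\begin{defn}[The network process]\label{def:model}
Let $a(n)\to\infty$ and $c^n_e(s,\eta)=\beta^n_e(s)[\nabla^n_e(\eta)]$. Let $X^n$ be the Markov chain on $\Omega_n$, started from an arbitrary deterministic graph, in which the edge $e$ is created at rate $a(n)c^{n,+}_e(s,\eta)$ and deleted at rate $a(n)c^{n,-}_e(s,\eta)$. Define $H^n\in\cW$ by $H^n_s=h_{X^n(s)}$.
\end{defn}

Note that $c^n_e(s,\eta)$ does not depend on $\eta_e$. The next condition is \emph{not} a standing assumption.

\begin{cond}[Accessibility]\label{cond}
For every interval $U\subset[0,T]$ of positive length, every $\delta>0$ and both signs,
\[
\frac1{n^2}\,\#\Big\{e\in[n]^2:\int_U\beta^{n,\pm}_e(s)\,ds\le e^{-\delta a(n)}\Big\}\longrightarrow0 .
\]
\end{cond}

\begin{example}
For $\Phi=0$ the edges are independent, and we have the model of \cite{BBR}. For general $\Phi$ and positive time-independent $\beta^n$, the chain is reversible for the exponential random graph measure proportional to $e^{n^2\Phi(h_\eta)}\prod_e(\beta^{n,+}_e/\beta^{n,-}_e)^{\eta_e}$. The choices $r(z)=2/(1+e^{-z})$ and $r(z)=\min(1,e^z)$ give the heat-bath and Metropolis dynamics.
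\end{example}

\begin{rem}
Assumption \ref{ass} is Assumption 2.1(a) of \cite{BBR}. We do not use parts (b) and (c) of that assumption, nor either part of their Assumption 2.2. Condition \ref{cond} holds if $\beta^\pm>0$ almost everywhere, because $\int_U\beta^{n,\pm}ds\to\int_U\beta^\pm ds$ in $L^1([0,1]^2)$. It also holds if $\beta^{n,\pm}\ge e^{-o(a(n))}$, in which case $\beta^\pm$ may vanish.
\end{rem}

\section{Main Results}\label{sec:res}

All LDPs below have speed $b_n:=a(n)n^2$, and rate functions have compact sublevel sets. The local cost is the one found in \cite{BBR}:
\[
\cQ(u,v)=\Big(\sqrt{v^+(1-u)}-\sqrt{v^-u}\Big)^2,\qquad u\in[0,1],\ v\in[0,\infty)^2 .
\]
For $f\in\cS$ and $\phi\in\cW$ let
\[
J_s(f)=\int_{[0,1]^2}\cQ\big(f,\beta_s[D\Phi(f)]\big),\qquad J(\phi)=\int_0^TJ_s(\phi_s)\,ds .
\]
For $\Phi=0$ this is the functional $J^{(\beta^+,\beta^-)}$ of \cite{BBR}.

\subsection{Large deviation principle with respect to the motif topology}

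Let $\bA=\{(i,j,k)\in\NN^3:i\ne j\}$. We call $i,j$ vertex indices and $k$ a time index. Consider the compact space
\[
\cX=[0,1]^\NN\times[0,T]^\NN\times\{0,1\}^{\bA},
\]
with coordinates $\xi_i$, $\tau_k$ (the \emph{labels}) and $Y_{ijk}$.

\begin{defn}
For $\phi\in\cW$, let $\Xi_\phi$ be the law on $\cX$ under which the labels are independent and uniform and, given the labels, the $Y_{ijk}$ are independent Bernoulli variables with means $\phi(\xi_i,\xi_j,\tau_k)$. Let $\bM$ be the closure of $\{\Xi_\phi:\phi\in\cW\}$ under weak convergence.

A \emph{motif} is a finite set $F\subset\bA$. It is \emph{oriented} if it never contains both $(i,j,k)$ and $(j,i,k)$. Its density in $\Xi\in\bM$, with weight a bounded measurable function $\psi$ of finitely many labels, is
\[
\ft(F,\psi;\Xi)=\E_\Xi\Big[\psi\prod_{\alpha\in F}Y_\alpha\Big].
\]
\end{defn}

We abbreviate $\ft(F,\psi;\Xi_\phi)$ to $\ft(F,\psi;\phi)$. This is the average of $\psi\prod_{(i,j,k)\in F}\phi(x_i,x_j,s_k)$ over all positions $x_i$ and times $s_k$. The space $\bM$ is compact and metrizable. Since the law of the labels is fixed, convergence in $\bM$ is equivalent to convergence of all motif densities. The law $\Xi_\phi$ determines $\phi$ almost everywhere, so $\Xi^n:=\Xi_{H^n}$ is simply $H^n$ viewed in $\bM$.

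For $\alpha=(i,j,k)$ let $\cG_\alpha$ be the $\sigma$-field generated by all coordinates except $Y_\alpha$. For $m\ge i\vee j$, let $\nabla^{[m]}_\alpha$ be the value of $\nabla^m_{(i,j)}$ at the loopless graph $(Y_{uwk})_{u\ne w\le m}$. By Lemma \ref{lem:grad}, $\nabla^{[m]}_\alpha$ has a limit $\nabla_\alpha$ in $L^2(\Xi)$ for each $\Xi\in\bM$. Put
\[
p_\alpha=\Xi(Y_\alpha=1\mid\cG_\alpha),\qquad c_\alpha=\beta(\xi_i,\xi_j,\tau_k)[\nabla_\alpha],
\]
and define
\begin{equation}\label{eq:I}
I(\Xi)=T\,\E_\Xi\,\cQ(p_{121},c_{121}).
\end{equation}

\begin{thm}\label{thm:main}
The function $I$ is a bounded rate function on $\bM$, and $I(\Xi_\phi)=J(\phi)$ for all $\phi\in\cW$. Moreover:
\begin{enumerate}[\upshape (a)]
\item For every closed $C\subset\bM$, $\ \limsup_n b_n^{-1}\log\bP(\Xi^n\in C)\le-\inf_CI$.
\item The sequence $\Xi^n$ satisfies the LDP in $\bM$ with rate function $I$ if and only if Condition \ref{cond} holds.
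\end{enumerate}
\end{thm}

\begin{rem}
The points of $\bM$ not of the form $\Xi_\phi$ record what averaging destroys. Suppose $\phi^m$ alternates faster and faster between two constants $u_1$ and $u_2$. In the limit, $p_{ijk}$ equals $u_1$ or $u_2$ according to a hidden variable attached to the time $k$. Hidden variables can also be attached to vertices, to vertex--time pairs and to vertex pairs. Formula \eqref{eq:I} accounts for all of them without our having to name them.
\end{rem}

\subsection{Large deviation principle with respect to the cut metric}\label{sec:rescut}

In Sections \ref{sec:rescut}--\ref{sec:resdyn} we assume Condition \ref{cond}. Call a map $\Pi$ from $\cW$ to a metric space $(Z,d)$ \emph{admissible} if $\Pi(\phi^m)$ converges whenever all densities of oriented motifs in $\phi^m$ converge.

\begin{thm}\label{thm:adm}
If $\Pi$ is admissible, then $\Pi(H^n)$ satisfies the LDP in $Z$ with rate function
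\[
J_\Pi(z)=\sup_{\delta>0}\ \inf\{J(\phi):d(\Pi(\phi),z)<\delta\}.
\]
\end{thm}

Let $d_\square(f,f')=\sup_{A,B}|\int_{A\times B}(f-f')|$. Let $\delta_\square$ be its infimum over measure-preserving relabelings of $f'$. Identifying kernels at distance zero gives the compact metric space $(\hS,\delta_\square)$, and $\hat f$ denotes the class of $f$. For $\epsilon\in(0,T)$, let $\Av(\phi)_t$ be the average of $\phi_s$ over $s\in U_\epsilon(t):=[t-\epsilon,t+\epsilon]\cap[0,T]$.

\begin{cor}\label{cor:BBR}
\begin{enumerate}[\upshape (a)]
\item $H^n$ satisfies the LDP in $\cW$ with the weak topology of $L^2(\Gamma)$. The rate function is the lower semicontinuous envelope of $J$, which equals $J$ when $\Phi=0$.
\item The paths $t\mapsto\widehat{\Av(H^n)_t}$ satisfy the LDP in $C([0,T];\hS)$ with rate function
\[
\hat f_\cdot\longmapsto\sup_{\delta>0}\ \inf\Big\{J(\phi):\sup_{t\in[0,T]}\delta_\square\big(\widehat{\Av(\phi)_t},\hat f_t\big)<\delta\Big\}.
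\]
\end{enumerate}
\end{cor}

For $\Phi=0$ these are the conclusions of Theorems 3.3 and 3.15 of \cite{BBR}, with the same rate functions. Section \ref{sec:nec} shows that Condition \ref{cond} is necessary already for part (a).

The window can be dispensed with. Let $\mathbb Y$ be the compact space of measures on $[0,T]\times\hS$ whose first marginal is Lebesgue measure, with the topology of weak convergence. Let
\[
\widehat J_s(\hat f)=\sup_{\delta>0}\ \inf\{J_s(f'):\delta_\square(\widehat{f'},\hat f)<\delta\}.
\]

\begin{thm}\label{thm:occ}
The occupation measures $\int_0^T\delta_{(s,\widehat{H^n_s})}\,ds$ satisfy the LDP in $\mathbb Y$ with rate function
\[
K(\nu)=\int\widehat J_s(\hat f)\,\nu(ds,d\hat f).
\]
\end{thm}

This is consistent with \cite[Proposition 3.13]{BBR}. Rapid oscillations prevent compactness in Skorokhod space, but they have limits in $\mathbb Y$.

\subsection{Applications to rare event asymptotics}

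Let $\mathbf F=(F_1,\dots,F_d)$ be finite loopless directed graphs, and write $\ft(\mathbf F,f)=(\ft(F_l,f))_{l\le d}$. Let $\mathbb L$ be the set of measurable maps $[0,T]\to[0,1]^d$, with the weak topology of $L^2$. For $\lambda,y\in\RR^d$ put
\[
\Lambda_s(\lambda)=\sup_{f\in\cS}\big[\lambda\cdot\ft(\mathbf F,f)-J_s(f)\big],\qquad
\Lambda_s^*(y)=\sup_{\lambda\in\RR^d}\big[\lambda\cdot y-\Lambda_s(\lambda)\big].
\]

\begin{thm}\label{thm:hom}
The processes $\Theta^n(s)=\ft(\mathbf F,H^n_s)$ satisfy an LDP in $\mathbb L$, and their window averages $\Av(\Theta^n)$ satisfy an LDP in $C([0,T];\RR^d)$. If the $F_l$ are oriented, the respective rate functions are
\[
K_{\mathbf F}(\theta)=\int_0^T\Lambda_s^*(\theta(s))\,ds
\qquad\text{and}\qquad
\vartheta\longmapsto\inf\{K_{\mathbf F}(\theta):\Av(\theta)=\vartheta\}.
\]
\end{thm}

The statement on window averages answers the question in \cite[Remark 3.21]{BBR}. When some $F_l$ contains opposite edges, the rate functions are the contractions of \eqref{eq:I}.

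For constant rates the upper tail can be computed in closed form.

\begin{thm}\label{thm:tail}
Let $\Phi=0$, let $\beta^\pm$ be positive constants, and put $p^*=\beta^+/(\beta^++\beta^-)$. Let $F$ be any oriented graph with $k\ge1$ edges. Let $\breve q$ be the convex minorant of $q(y)=\cQ(y^{1/k},\beta)$ on $[0,1]$. Then for $(p^*)^k\le x<1$,
\[
\lim_{n\to\infty}\frac1{a(n)n^2}\log\bP\Big(\frac1T\int_0^T\ft(F,H^n_s)\,ds\ge x\Big)=-T\,\breve q(x).
\]
\end{thm}

\begin{rem}
The rate depends on $F$ only through its number of edges. It is attained by a graphon that is constant in space at every time and takes at most two values. Thus breaking symmetry in time is always at least as cheap as breaking it in space.

This differs from the static problem \cite{LZ} and from the upper tail of $\ft(F,\Av(H^n)_T)$ in \cite[Theorem 3.28]{BBR}. Those results treat regular graphs, and they give the exact rate only in the symmetric phase.

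For $\beta^+=\beta^-$, differentiation shows that $q''(u^k)$ has the sign of $\frac12-(k-1)(2u-1)(1-u)$. So $q$ is convex exactly when $k\le5$. For $k\ge6$ there is an interval of levels $x$ on which using two densities is strictly cheaper than using one.
\end{rem}

\subsection{Interacting particle systems on the evolving network}\label{sec:resdyn}

Let $f_0:\RR\to\RR$ and $D_0:\RR^2\to\RR$ be bounded and Lipschitz, and let $z\in C([0,1])$. Consider the system
\[
\dot u^n_i=f_0(u^n_i)+\frac1n\sum_{j=1}^nX^n_{ij}(t)\,D_0(u^n_i,u^n_j),\qquad u^n_i(0)=z(i/n).
\]
For $\phi\in\cW$ let $u^\phi$ solve
\begin{equation}\label{eq:ode}
u(t,x)=z(x)+\int_0^t\Big(f_0(u(s,x))+\int_0^1\phi(x,y,s)D_0(u(s,x),u(s,y))\,dy\Big)ds .
\end{equation}
Let $\Pi(\phi)$ be the law of $(\xi,u^\phi(\cdot,\xi))$, where $\xi$ is uniform on $[0,1]$.

\begin{thm}\label{thm:dyn}
The empirical measures $\frac1n\sum_i\delta_{(i/n,\,u^n_i)}$ satisfy the LDP with rate function $J_\Pi$ in the space of probability measures on $[0,1]\times C([0,T];\RR)$.
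\end{thm}

Pointwise interactions of this kind, such as the Kuramoto coupling, were treated on static graphs in \cite{DM}. They are not covered by \cite[Theorem 3.34]{BBR}, where the coefficients must be weakly continuous functionals of the whole field.

\begin{rem}[Scope]
The upper bound uses the identity $r(z)=e^zr(-z)$, and we make no claim for interactions without detailed balance. The motif topology does not resolve time lags of order $1/a(n)$. It is announced in \cite[Remark 3.19]{BBR} that, under the hypotheses there, the envelope in Corollary \ref{cor:BBR}(b) can be removed. We neither use nor prove this.
\end{rem}

\subsection{Organization of Proofs}\label{sec:org}
Section \ref{sec:prelim} establishes the basic properties of $\bM$ and $I$. Section \ref{sec:main} proves Theorem \ref{thm:main}. Section \ref{sec:cut} proves Theorem \ref{thm:adm}, Corollary \ref{cor:BBR} and Theorem \ref{thm:occ}. Theorems \ref{thm:hom} and \ref{thm:tail} are proved in Section \ref{sec:apps}, and Theorem \ref{thm:dyn} in Section \ref{sec:dyn}. Section \ref{sec:aux} contains a lemma on nonsymmetric kernels.

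\section{The limit space and the rate function}\label{sec:prelim}

In this section we prove the first sentence of Theorem \ref{thm:main}, together with a dual formula for $I$.

Write $Z_k=(\tau_k,(Y_{ijk})_{i\ne j})$ and $\xi=(\xi_i)_i$. The following properties hold for each $\Xi_\phi$ and are preserved under weak limits. Hence they hold for every $\Xi\in\bM$.
\begin{enumerate}[(M1)]
\item The labels are independent and uniform.
\item $\Xi$ is invariant under injections of the vertex indices and under injections of the time indices.
\item Two families of coordinates that share no vertex index and no time index are independent.
\item $\tau_1$ is independent of $(\xi,Z_2,Z_3,\dots)$.
\end{enumerate}

A function on $\cX$ is \emph{local} if it depends on finitely many coordinates. Let $\Psi$ be continuous and local, and let $\psi\in L^1(\Gamma)$. Approximating $\psi$ by continuous functions and using (M1), we see that
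\begin{equation}\label{eq:cont}
\Xi\longmapsto\E_\Xi[\psi(\xi_1,\xi_2,\tau_1)\Psi]\quad\text{is continuous on }\bM .
\end{equation}

The function $\cQ(\cdot,v)$ is convex and takes values in $[0,|v|]$. Expanding the square gives
\begin{gather}
\cQ(u,v)=\sup_{g>0}\big[(1-g)v^+(1-u)+(1-1/g)v^-u\big],\label{eq:Qdual}\\
|\cQ(u,v)-\cQ(u,v')|\le|v-v'|+2\sqrt{(|v|+|v'|)\,|v-v'|}.\label{eq:Qlip}
\end{gather}

\begin{lem}\label{lem:stab}
The random variables below may be defined on different spaces for different $m$.
\begin{enumerate}[\upshape (a)]
\item Let $\mathsf x_m,\mathsf x_m'$ be $\Gamma$-valued with uniformly bounded densities, and suppose $\mathsf x_m-\mathsf x'_m\to0$ in probability. Then $\E|\psi(\mathsf x_m)-\psi(\mathsf x_m')|\to0$ for every $\psi\in L^1(\Gamma)$.
\item Let $u_m\in[0,1]$, $v_m,v'_m\in[0,\infty)^2$ and $z_m,z_m'\in[-C_\Phi,C_\Phi]$. Suppose $(v_m)$ is uniformly integrable and $\E|v_m-v_m'|+\E|z_m-z'_m|\to0$. Then
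\[
\E\big|v_m[z_m]-v_m'[z_m']\big|+\E\big|\cQ(u_m,v_m[z_m])-\cQ(u_m,v'_m[z'_m])\big|\to0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
For (a), approximate $\psi$ in $L^1$ by continuous functions. In (b), the first term tends to zero by the uniform continuity of $r$ on $[-C_\Phi,C_\Phi]$. The second then tends to zero by \eqref{eq:Qlip} and the Cauchy--Schwarz inequality.
\end{proof}

We shall apply part (a) as follows. Given $m\ge2$, let $\sigma(i)$ be the rank of $\xi_i$ among $\xi_1,\dots,\xi_m$. Using additional independent randomness, let $\xi_i'$ be uniform on $Q^m_{\sigma(i)}$. For $i\ne j$ the pair $(\xi_i',\xi_j')$ has density at most $2$. By the Glivenko--Cantelli theorem,
\begin{equation}\label{eq:GC}
\max_{i\le m}|\xi_i'-\xi_i|\to0\quad\text{in probability as }m\to\infty.
\end{equation}

\begin{lem}\label{lem:grad}
There is a constant $C$, depending only on $\Phi$, such that the following hold.
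\begin{enumerate}[\upshape (a)]
\item Let $n\ge\ell$, $e=(i,j)$ with $i\ne j$, and $(x,y)\in Q^n_e$. Both $\nabla^n_e(\eta)$ and $D\Phi(h_\eta)(x,y)$ are within $C/n$ of the average of $\chi((\eta_{\iota(u)\iota(w)})_{u\ne w})$ over the injections $\iota:[\ell]\to[n]$ with $\iota(1)=i$, $\iota(2)=j$.
\item If $\eta$ and $\eta'$ differ in $N$ edges, then $\sum_e|\nabla^n_e(\eta)-\nabla^n_e(\eta')|\le CN$.
\item For every $\Xi\in\bM$ and $\alpha\in\bA$ there is a $\cG_\alpha$-measurable $\nabla_\alpha$ with $\E_\Xi|\nabla^{[m]}_\alpha-\nabla_\alpha|^2\le C/m$. Under $\Xi_\phi$ we have $\nabla_{ijk}=D\Phi(\phi_{\tau_k})(\xi_i,\xi_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
The quantity $n^\ell\ft(G_l,h_\eta)$ counts the maps $[\ell]\to[n]$ that send edges of $G_l$ to edges of $\eta$. Say that a map \emph{uses} $e$ if it sends some edge of $G_l$ to $e$. Only such maps contribute to $\nabla^n_e$.

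(a) Since $i\ne j$, only $O(n^{\ell-3})$ of the maps using $e$ fail to be injective. An injective map sends at most one edge to $e$. Sorting the injective maps by that edge gives the claim for $\nabla^n_e$. The claim for $D\Phi$ follows from its definition in the same way.

(b) We may assume that the graphs differ in a single edge $e'$. At most $|E(G_l)|n^{\ell-2}$ maps use $e'$. Each of them affects $\nabla^n_e$ for at most $|E(G_l)|$ values of $e$, and by at most $|\gamma_l|n^{2-\ell}$.

(c) By (M2) we may take $\alpha=(1,2,1)$. Under $\Xi_\phi$, condition on $\xi_1,\xi_2,\tau_1$. Each term $\chi((Y_{\iota(u)\iota(w)1})_{u\ne w})$ in the average from (a) has conditional mean $D\Phi(\phi_{\tau_1})(\xi_1,\xi_2)$. Two terms are conditionally independent if the images of their injections meet only in $\{1,2\}$. This is so for all but a fraction $O(1/m)$ of the pairs. Hence $\nabla_\alpha^{[m]}$ is at squared $L^2$-distance $O(1/m)$ from this mean, uniformly in $\phi$. In particular $\E|\nabla_\alpha^{[m]}-\nabla_\alpha^{[m']}|^2\le C/m$ for $m'\ge m$. This inequality passes to weak limits, and $\nabla^{[m]}_\alpha$ does not involve $Y_\alpha$.
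\end{proof}

Under $\Xi_\phi$ we have $p_{121}=\phi(\xi_1,\xi_2,\tau_1)$. Together with Lemma \ref{lem:grad}(c), this gives $I(\Xi_\phi)=J(\phi)$. Also $0\le I\le R\|\beta\|_1$ on $\bM$.

Call $g:\cX\to(0,\infty)$ a \emph{test function} if it is continuous, local and does not depend on $Y_{121}$. Put
\[
V_g(\Xi)=T\,\E_\Xi\big[(1-g)\,c^+_{121}(1-Y_{121})+(1-1/g)\,c^-_{121}Y_{121}\big].
\]

\begin{lem}\label{lem:dual}
Each $V_g$ is continuous on $\bM$, and $I=\sup_gV_g$, the supremum being over test functions. In particular $I$ is a rate function.
\end{lem}

\begin{proof}
If $\nabla_{121}$ is replaced by $\nabla^{[m]}_{121}$, the functional is continuous by \eqref{eq:cont}. These functionals converge to $V_g$ uniformly on $\bM$, by Lemmas \ref{lem:stab}(b) and \ref{lem:grad}(c).

Now let $g$ be any $\cG_{121}$-measurable function bounded away from $0$ and $\infty$. Conditioning on $\cG_{121}$ replaces $Y_{121}$ by $p_{121}$ in $V_g$, so $V_g\le I$ by \eqref{eq:Qdual}. Let $g_L$ be a measurable maximizer over $[1/L,L]$ in \eqref{eq:Qdual}, with $u=p_{121}$ and $v=c_{121}$. By monotone convergence $V_{g_L}(\Xi)\uparrow I(\Xi)$. Finally, $g_L$ is a $\Xi$-almost sure limit of test functions with values in $[1/L,L]$, and dominated convergence applies.
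\end{proof}

\section{LDP under the motif topology}\label{sec:main}

We prove the upper bound in Section \ref{sec:up}, the lower bound in Section \ref{sec:low}, and the necessity of Condition \ref{cond} in Section \ref{sec:nec}. By Assumption \ref{ass} the sequence $(\beta^n)$ is uniformly integrable, a fact we use freely.

\subsection{Proof of the LDP upper bound}\label{sec:up}

For $L\ge1$, let $\mathcal A_n(L)$ be the set of families $\mathbf g=(g_e)_{e\in[n]^2}$ of measurable functions $g_e:[0,T]\times\Omega_n\to[1/L,L]$ such that $g_e(s,\eta)$ does not depend on $\eta_e$. Put
\[
W_{\mathbf g}(s,\eta)=\sum_e\big[(1-g_e)\,c^{n,+}_e(1-\eta_e)+(1-1/g_e)\,c^{n,-}_e\eta_e\big](s,\eta).
\]

\begin{lem}\label{lem:FK}
For every $L$,
\[
\limsup_{n\to\infty}\ \sup_{\mathbf g\in\mathcal A_n(L)}\frac1{b_n}\log\E\exp\Big(a(n)\int_0^TW_{\mathbf g}(s,X^n(s))\,ds\Big)\le0 .
\]
\end{lem}

\begin{proof}
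We first choose a reference measure. For $\rho>0$ let
\[
\Delta(\rho,v)=\rho v^++v^-/\rho-2\sqrt{v^+v^-}\ \ge0 .
\]
The minimum of $\Delta(\cdot,v)$ over $[1/A,A]$ is at most $|v|$ and tends to $0$ as $A\to\infty$. Fix $\delta>0$. By dominated convergence there are $A$ and a measurable $\rho:\Gamma\to[1/A,A]$ with $\int_\Gamma\Delta(\rho,\beta)<\delta$. By dominated convergence again, we may take $\rho$ continuous. Discretize $\rho$ and use Assumption \ref{ass}. This gives an $N$ independent of $n$, and functions $\rho_e:[0,T]\to[1/A,A]$ that are constant on each of $N$ equal time intervals, such that for all large $n$
\begin{equation}\label{eq:rho}
\sum_e\int_0^T\Delta(\rho_e(s),\beta^n_e(s))\,ds\le\delta n^2 .
\end{equation}

Let
\[
u(t,\eta)=\E\Big[\exp\Big(a(n)\int_0^tW_{\mathbf g}(s,X^n(s))\,ds\Big)\one_{\{X^n(t)=\eta\}}\Big].
\]
This function is absolutely continuous in $t$ and solves the forward equation with potential $a(n)W_{\mathbf g}$. Explicitly, $\partial_tu(\eta)$ is $a(n)$ times a sum over $e$, whose $e$th term is
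\[
c_e^{n,-}u(\eta^e)-g_ec_e^{n,+}u(\eta)\quad\text{if }\eta_e=0,\qquad
c_e^{n,+}u(\eta^e)-g_e^{-1}c_e^{n,-}u(\eta)\quad\text{if }\eta_e=1 .
\]
On one of the $N$ intervals put
\[
\pi(\eta)=e^{n^2\Phi(h_\eta)}\prod_e\rho_e^{-2\eta_e},\qquad w=u/\sqrt\pi .
\]
Then $\frac12\partial_t\sum_\eta w(\eta)^2$ is $a(n)$ times a sum over $e$ and over pairs $\{\eta^{e,0},\eta^{e,1}\}$. On such a pair $g=g_e$, $c=c^n_e$ and $z=\nabla^n_e$ are constant, and $\pi_1/\pi_0=e^z\rho_e^{-2}$, where the subscript indicates the state of $e$. The contribution of the pair is
\[
\Big(c^+\sqrt{\pi_0/\pi_1}+c^-\sqrt{\pi_1/\pi_0}\Big)w_0w_1-gc^+w_0^2-g^{-1}c^-w_1^2 .
\]
Let $\bar r=r(z)e^{-z/2}=r(-z)e^{z/2}$, so that $\bar r=\sqrt{r(z)r(-z)}\le R$. The bracket equals $\bar r(\rho_e\beta^{n,+}_e+\beta_e^{n,-}/\rho_e)$. Moreover
\[
gc^+w_0^2+g^{-1}c^-w_1^2\ge2\bar r\sqrt{\beta_e^{n,+}\beta_e^{n,-}}\,w_0w_1 .
\]
So the contribution is at most $\frac12R\,\Delta(\rho_e,\beta^n_e)(w_0^2+w_1^2)$, and therefore
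\[
\partial_t\sum_\eta w^2\le a(n)R\sum_e\Delta(\rho_e,\beta^n_e)\sum_\eta w^2 .
\]

Since $|\log\pi|=O(n^2)$ and $|\Omega_n|=2^{n^2}$, the quantities $\sum_\eta u$ and $(\sum_\eta w^2)^{1/2}$ differ by a factor at most $e^{C'n^2}$. Here $C'$ depends only on $A$ and $\Phi$. Apply Gr\"onwall's inequality on each of the $N$ intervals and use \eqref{eq:rho}. This gives
\[
\sum_\eta u(T,\eta)\le\exp\big(2NC'n^2+\tfrac12R\delta b_n\big).
\]
As $a(n)\to\infty$ and $\delta$ is arbitrary, the lemma follows.
\end{proof}

A test function can look at the graph at other times, including future ones, so Lemma \ref{lem:FK} does not apply to it directly. We get around this by summing over all possible graphs at those times, which is negligible at speed $b_n$.

\begin{prop}\label{prop:exp}
For every test function $g$, $\ \limsup_nb_n^{-1}\log\E\exp(b_nV_g(\Xi^n))\le0$.
\end{prop}

\begin{proof}
Suppose $g$ involves only indices at most $m$, where $m\ge2$, and takes values in $[1/L,L]$. Let $\omega=(x_3,\dots,x_m,s_2,\dots,s_m)$ range over the possible values of $(\xi_3,\dots,\xi_m,\tau_2,\dots,\tau_m)$, and let $d\omega$ be the uniform probability measure. Call $e=(i,j)$ \emph{degenerate} for $\omega$ if $i=j$, or if $Q^n_i\cup Q^n_j$ contains one of $x_3,\dots,x_m$. At most $2mn$ edges are degenerate.

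For $\zeta=(\zeta_2,\dots,\zeta_m)\in\Omega_n^{m-1}$ define a family $\mathbf g(\omega,\zeta)$ as follows. If $e$ is degenerate, put $g_e=1$. If $e=(i,j)$ is not degenerate, put $x_1=i/n$, $x_2=j/n$, $s_1=s$, and let $g_e(s,\eta)$ be the value of $g$ at
\[
\xi_u=x_u,\qquad\tau_k=s_k,\qquad Y_{uw1}=h_\eta(x_u,x_w),\qquad Y_{uwk}=h_{\zeta_k}(x_u,x_w)\quad(k\ge2).
\]
Here the intervals $Q^n_i$ are taken to be closed on the right. For nondegenerate $e$, the only entry that reads $\eta_e$ is $Y_{121}$, on which $g$ does not depend. So $\mathbf g(\omega,\zeta)\in\mathcal A_n(L)$.

Under $\Xi^n$ we have $Y_{uwk}=H^n(\xi_u,\xi_w,\tau_k)$. Write $V_g(\Xi^n)$ as an integral over the labels and make four changes.
\begin{itemize}
\item Replace $\beta$ by $\beta^n$. The error vanishes by Assumption \ref{ass}.
\item Discard the degenerate edges. The error vanishes by uniform integrability.
\item Replace $\nabla_{121}$ by $\nabla^n_e(X^n(\tau_1))$ when $(\xi_1,\xi_2)\in Q^n_e$. The error vanishes by Lemma \ref{lem:grad}(a),(c).
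\item Round the arguments $\xi_1,\xi_2$ of $g$ to $i/n,j/n$. The error vanishes by uniform continuity.
\end{itemize}
All four errors are bounded uniformly over trajectories. Thus, with $\zeta(\omega)=(X^n(s_2),\dots,X^n(s_m))$,
\[
b_nV_g(\Xi^n)\le o(b_n)+\int d\omega\ a(n)\int_0^TW_{\mathbf g(\omega,\zeta(\omega))}(s,X^n(s))\,ds .
\]
Apply Jensen's inequality in $\omega$, and bound the term with $\zeta=\zeta(\omega)$ by the sum over all $\zeta$:
\[
\E\,e^{b_nV_g(\Xi^n)}\le e^{o(b_n)}\int d\omega\sum_{\zeta\in\Omega_n^{m-1}}\E\exp\Big(a(n)\int_0^TW_{\mathbf g(\omega,\zeta)}(s,X^n(s))\,ds\Big).
\]
The sum has $2^{(m-1)n^2}=e^{o(b_n)}$ terms, and Lemma \ref{lem:FK} bounds each of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $C$ be closed and nonempty, and let $\delta>0$. By Lemma \ref{lem:dual}, each point of $C$ has a neighborhood $O$ on which $V_g>\inf_CI-\delta$ for some test function $g$. By Markov's inequality and Proposition \ref{prop:exp},
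\[
\limsup_nb_n^{-1}\log\bP(\Xi^n\in O)\le-\inf_CI+\delta .
\]
Finitely many such neighborhoods cover the compact set $C$.
\end{proof}

\subsection{Proof of the LDP lower bound}\label{sec:low}

Assume Condition \ref{cond}, and fix $\Xi\in\bM$ and an open neighborhood $O$ of $\Xi$. We construct laws $\widetilde\bP=\widetilde\bP_{n,M}$ for the trajectory of $X^n$ such that
\begin{equation}\label{eq:goal}
\widetilde\bP(\Xi^n\in O)=1-o(1),\qquad\mathcal R(\widetilde\bP\,\|\,\bP)\le b_n\big(I(\Xi)+o(1)\big).
\end{equation}
Here $\mathcal R$ is relative entropy. In this subsection $o(1)$ denotes a quantity that vanishes when $n\to\infty$ and then $M\to\infty$. The entropy inequality
\[
\widetilde\bP(A)\log(1/\bP(A))\le\mathcal R(\widetilde\bP\,\|\,\bP)+\log2
\]
turns \eqref{eq:goal} into $\liminf_nb_n^{-1}\log\bP(\Xi^n\in O)\ge-I(\Xi)$, which is the lower bound.

\medskip\noindent\textbf{Step 1: Target laws.}
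Divide $[0,T]$ into $M\ge2$ equal intervals $U_1,\dots,U_M$. Let $U_k'$ be the initial part of $U_k$ of length $T/M^2$, and let $U_k''$ be the rest. By Condition \ref{cond} and a diagonal argument, for fixed $M$ there are $\delta_n\downarrow0$ and sets $B_n\subset[n]^2$ containing all loops such that $|B_n|/n^2\to0$ and
\begin{equation}\label{eq:good}
\int_{U_k'}\beta_e^{n,\pm}(s)\,ds\ge e^{-\delta_na(n)}\qquad\text{for all }e\notin B_n,\ k\le M .
\end{equation}

Work under $\Xi$, and let $\cT$ be the tail $\sigma$-field of the exchangeable sequence $(\xi,Z_k)_{k\ge1}$. By de Finetti's theorem, the $Z_k$ are i.i.d.\ given $\cT$. The sequence $\xi$ is $\cT$-measurable, and $\cT\subset\cG_\alpha$ for every $\alpha$. By (M4), $\tau_1$ is independent of $\cT$.

Let $\sigma$ and $\xi_i'$ be as in \eqref{eq:GC} with $m=n$, and put $e_{ij}=(\sigma(i),\sigma(j))$. Define $\eta^l\in\Omega_n$ by $\eta^l_{e_{ij}}=Y_{ijl}$ if $e_{ij}\notin B_n$, and by $\eta^l=X^n(0)$ on $B_n$. Let $\mu_k$ be the conditional law of $\eta^1$ given $\cT$ and the event $\{\tau_1\in U_k\}$. Each $\mu_k$ is a $\cT$-measurable random probability measure on $\Omega_n$.

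\medskip\noindent\textbf{Step 2: The new dynamics.}
Given $\mu_1,\dots,\mu_M$, construct a trajectory on $U_1,\dots,U_M$ in turn. Edges in $B_n$ will never flip.
\begin{enumerate}[(i)]
\item Draw $\zeta_k$ from $\mu_k$, independently of the past. On $U_k'$ run the original chain, conditioned on the following event: each edge in which the current graph differs from $\zeta_k$ flips exactly once, and no other edge flips.
\item On $U_k''$, starting from $\zeta_k$, flip each edge $e$ at rate $a(n)\tilde c_e(s,\eta)$, where
\[
\tilde c_e(s,\eta)=\sqrt{c^{n,+}_e(s,\eta)\,c^{n,-}_e(s,\eta)\,\mu_k(\eta^e)/\mu_k(\eta)} .
\]
\end{enumerate}
The rates in (ii) vanish for $e\in B_n$, and at every time they satisfy detailed balance for $\mu_k$. So, given $\cT$, the graph at any time in $U_k''$ has law $\mu_k$. The trajectories on $U_1'',\dots,U_M''$ are conditionally independent. Let $\widetilde\bP$ be the law of the trajectory after averaging over $\cT$.

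\medskip\noindent\textbf{Step 3: The entropy.}
By convexity and the chain rule, it suffices to bound the conditional entropies of the pieces (i) and (ii), add them, and average.

Consider (i), and let $D\subset B_n^c$ be the set of edges that must flip. By the likelihood formula for a jump process, the conditioning event has probability at least
\[
\exp\Big(-a(n)R\sum_e\int_{U_k'}|\beta^n_e|\,ds\Big)\prod_{e\in D}\Big(\frac{a(n)}R\min_\pm\int_{U_k'}\beta_e^{n,\pm}\,ds\Big).
\]
By \eqref{eq:good}, the product is at least $e^{-\delta_nb_n}$ once $a(n)\ge R$. The entropy of a conditioned law is minus the logarithm of the probability of the conditioning event. So the pieces (i) contribute at most
\[
b_n\Big(M\delta_n+R\int_{[0,1]^2\times\bigcup_kU_k'}|\beta^n|\Big)=o(1)\,b_n ,
\]
since $\bigcup_kU_k'$ has length $T/M$.

For (ii), Girsanov's formula gives the entropy
\[
a(n)\int_{U_k''}\sum_e\sum_\eta\mu_k(\eta)\big[\tilde c_e\log(\tilde c_e/c_e)-\tilde c_e+c_e\big]\,ds,
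\]
where $a(n)c_e$ is the original flip rate. The formula applies because $\tilde c_e=0$ whenever $c_e=0$, and the integrand is bounded by a multiple of $\sum_e|\beta^n_e(s)|$. The edges in $B_n$ contribute in total at most $a(n)R\sum_{e\in B_n}\int_0^T|\beta^n_e|=o(1)b_n$.

For $e\notin B_n$, consider a pair $\{\eta^{e,0},\eta^{e,1}\}$ with $\mu_k$-masses $m_0,m_1$, and write $c^\pm=c_e^{n,\pm}$. The flux in each direction is $\jmath=\sqrt{c^+c^-m_0m_1}$. The two logarithmic terms add up to $\jmath\log(\jmath^2/(m_0c^+m_1c^-))=0$. What remains is
\[
m_0c^++m_1c^--2\jmath=(m_0+m_1)\,\cQ\Big(\frac{m_1}{m_0+m_1},c^n_e\Big).
\]
Let $q_{k,e}(\eta)$ be the $\mu_k$-probability that $e$ is present given the other edges. Let $\kappa$ be the index with $\tau_1\in U_\kappa$. Using additional independent randomness, let $\tau'$ be uniform on $U_\kappa$. Enlarging $U_k''$ to $U_k$ and averaging over $\cT$, we obtain
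\begin{equation}\label{eq:ent}
\frac{\mathcal R(\widetilde\bP\,\|\,\bP)}{b_n}\le o(1)+\frac T{n^2}\sum_{i\ne j}\E_\Xi\Big[\one_{\{e_{ij}\notin B_n\}}\cQ\big(q_{\kappa,e_{ij}}(\eta^1),\,c^n_{e_{ij}}(\tau',\eta^1)\big)\Big].
\end{equation}

Let $\cH_{ij}$ be generated by $\cT$, $\kappa$ and $(\eta^1_e)_{e\ne e_{ij}}$. Then $\cH_{ij}\subset\cG_{ij1}$. On the $\cT$-measurable event $\{e_{ij}\notin B_n\}$,
\[
q_{\kappa,e_{ij}}(\eta^1)=\E_\Xi[Y_{ij1}\mid\cH_{ij}]=\E_\Xi[p_{ij1}\mid\cH_{ij}].
\]
The second argument of $\cQ$ in \eqref{eq:ent} is a function of $\cH_{ij}$ and the additional randomness. By Jensen's inequality we may therefore replace the first argument by $p_{ij1}$. We may then drop the indicator.

It remains to replace the second argument by $c_{ij1}$. We have
\[
c^n_{e_{ij}}(\tau',\eta^1)=\beta^n(\xi_i',\xi_j',\tau')\big[\nabla^n_{e_{ij}}(\eta^1)\big].
\]
Assumption \ref{ass}, Lemma \ref{lem:stab}(a), \eqref{eq:GC} and $|\tau'-\tau_1|\le T/M$ give
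\[
\E_\Xi|\beta^n(\xi_i',\xi_j',\tau')-\beta(\xi_i,\xi_j,\tau_1)|=o(1),
\]
and the left side is the same for all $i\neq j$. Up to the relabeling $\sigma$, the graph $\eta^1$ differs from $(Y_{ij1})_{i\ne j\le n}$ in at most $|B_n|$ edges. So Lemma \ref{lem:grad}(b),(c) gives
\[
\frac1{n^2}\sum_{i\ne j}\E_\Xi\big|\nabla^n_{e_{ij}}(\eta^1)-\nabla_{ij1}\big|\le C\frac{|B_n|}{n^2}+\sqrt{\frac Cn}=o(1).
\]
Apply Lemma \ref{lem:stab}(b) with $(i,j)$ chosen uniformly at random. It shows that the replacement costs $o(1)$. By (M2), $T\,\E_\Xi\cQ(p_{ij1},c_{ij1})=I(\Xi)$ for all $i\ne j$. This proves the entropy bound in \eqref{eq:goal}.

\medskip\noindent\textbf{Step 4: Convergence.}
Let $\Psi$ be a continuous local function involving only indices at most $m$. We claim that
\begin{equation}\label{eq:mean}
\widetilde\E\big[\E_{\Xi^n}\Psi\big]=\E_\Xi\Psi+o(1).
\end{equation}
The left side is computed by sampling $H^n$ at independent uniform positions $x_1,\dots,x_m$ and times $s_1,\dots,s_m$. Generate $x_u$ by choosing $i_u$ uniformly in $[n]$ and then $x_u$ uniformly in $Q^n_{\sigma(i_u)}$. Let $U_{k_l}$ be the interval containing $s_l$. With probability $1-o(1)$, all of the following hold:
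\begin{itemize}
\item the $i_u$ are distinct, and $e_{i_ui_w}\notin B_n$ for $u\ne w$;
\item the $k_l$ are distinct, and $s_l\in U''_{k_l}$ for each $l$.
\end{itemize}
On this event, given $\cT$ and the sampled positions and times, the graphs $X^n(s_l)$ are independent with laws $\mu_{k_l}$. The graphs $\eta^1,\dots,\eta^m$ have the same joint law under $\Xi$, given $\cT$ and given that $\tau_l\in U_{k_l}$ for each $l$. Under $\Xi$, the intervals containing $\tau_1,\dots,\tau_m$ are independent, uniform and independent of $\cT$.

We can therefore couple the two constructions so that, with probability $1-o(1)$,
\[
H^n(x_u,x_w,s_l)=Y_{i_ui_wl}\quad(u\ne w),\qquad|s_l-\tau_l|\le T/M .
\]
Also $x_u-\xi_{i_u}\to0$ in probability, by \eqref{eq:GC}. For distinct $i_u$, the array $(\xi_{i_u},\tau_l,Y_{i_ui_wl})$ has the law of the corresponding marginal of $\Xi$, by (M2). This proves \eqref{eq:mean}.

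Let $\Psi'$ be a copy of $\Psi$ on disjoint vertex and time indices. By (M2) and (M3), the integral of $\Psi\Psi'$ is the square of the integral of $\Psi$ under every element of $\bM$. Applying \eqref{eq:mean} to $\Psi$ and to $\Psi\Psi'$ gives
\[
\widetilde\E\big|\E_{\Xi^n}\Psi-\E_\Xi\Psi\big|^2=o(1).
\]
The set $O$ contains a neighborhood of $\Xi$ defined by finitely many such $\Psi$. Hence $\widetilde\bP(\Xi^n\in O)=1-o(1)$, and \eqref{eq:goal} is proved. \qed

\subsection{Necessity of the accessibility condition}\label{sec:nec}

Suppose Condition \ref{cond} fails for the sign $+$. The other sign is handled by interchanging $0$ and $1$. Then there are $U$, $\delta>0$, $c_0>0$ and a subsequence along which
\[
D_n=\Big\{e:\int_U\beta_e^{n,+}ds\le e^{-\delta a(n)}\Big\}
\]
has at least $c_0n^2$ elements. Divide $U$ into $2L$ equal intervals. Let $\phi=\phi(s)$ take the values $0,1,0,1,\dots$ on these intervals and vanish outside $U$. By \eqref{eq:cont}, the set
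\[
O=\{\Xi\in\bM:T\,\E_\Xi|Y_{121}-\phi(\tau_1)|<c_0|U|/(4L)\}
\]
is an open neighborhood of $\Xi_\phi$. The event $\{\Xi^n\in O\}$ is the event $\{\|H^n-\phi\|_1<c_0|U|/(4L)\}$.

On this event, at most $c_0n^2/2$ edges disagree with $\phi$ for a total time of $|U|/(2L)$ or more. Every other edge agrees with $\phi$ at some time in each of the $2L$ intervals, so it is created at least $L$ times during $U$. Thus the number $N$ of creations of edges of $D_n$ during $U$ is at least $Lc_0n^2/2$.

On the other hand, $N$ is stochastically dominated by a Poisson variable with mean $Rb_ne^{-\delta a(n)}$. Hence $\E e^{\delta a(n)N}\le e^{Rb_n}$, and along the subsequence
\[
b_n^{-1}\log\bP(\Xi^n\in O)\le R-\delta Lc_0/2 .
\]
For large $L$ the right side is less than $-R\|\beta\|_1\le-I(\Xi_\phi)$, so the lower bound fails. This completes the proof of Theorem \ref{thm:main}. \qed

Since $\phi$ is $\{0,1\}$-valued, $\phi'\mapsto\|\phi'-\phi\|_1$ is weakly continuous on $\cW$. So the same event shows that Corollary \ref{cor:BBR}(a) fails without Condition \ref{cond}.

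\section{LDP under the cut metric}\label{sec:cut}

We first show that, as far as oriented motifs can tell, every point of $\bM$ is a limit of graphon processes that cost no more. We then deduce the results of Section \ref{sec:rescut}.

\subsection{Approximation by block functions}

\begin{prop}\label{prop:relax}
For every $\Xi\in\bM$ there are $\phi^m\in\cW$ such that $\limsup_mJ(\phi^m)\le I(\Xi)$ and $\ft(F,\psi;\phi^m)\to\ft(F,\psi;\Xi)$ for all oriented motifs $F$ and all weights $\psi$.
\end{prop}

\begin{proof}
Let $\alpha=(i,j,k)$ and $\alpha'\notin\{(i,j,k),(j,i,k)\}$. We first check that $p_\alpha$ is $\cG_{\alpha'}$-measurable up to null sets. The argument is the standard one of \cite[Lemma 1.3]{Kal}. The triple $\alpha'$ contains a vertex index or a time index that $\alpha$ does not. Let $\cG'$ be generated by the coordinates other than $Y_\alpha$ that do not involve this index, so that $\cG'\subset\cG_\alpha\cap\cG_{\alpha'}$. By (M2), $\E_\Xi[Y_\alpha\mid\cG']$ and $p_\alpha$ have the same $L^2$ norm. The first is an orthogonal projection of the second, so they are equal.

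We may therefore replace the factors $Y_\alpha$ by $p_\alpha$ one at a time. For every oriented motif $F$ and every $F'\subset F$,
\begin{equation}\label{eq:repl}
\E_\Xi\Big[\psi\prod_{\alpha\in F'}p_\alpha\prod_{\alpha\in F\setminus F'}Y_\alpha\Big]=\ft(F,\psi;\Xi).
\end{equation}

Let $\sigma(i)$ be the rank of $\xi_i$ among $\xi_1,\dots,\xi_m$, and let $\varsigma(k)$ be the rank of $\tau_k$ among $\tau_1,\dots,\tau_m$. Define a random $\phi^m\in\cW$ by
\[
\phi^m=p_{ijk}\quad\text{on }Q^m_{\sigma(i)}\times Q^m_{\sigma(j)}\times TQ^m_{\varsigma(k)}\qquad(i\ne j),
\]
with $\phi^m=0$ on the diagonal blocks.

Sampling a fixed number of labels for $\phi^m$ amounts to choosing uniform indices in $[m]$ and perturbing the corresponding labels as in \eqref{eq:GC}. The indices are distinct with probability $1-O(1/m)$. So for oriented $F$ and continuous $\psi$, (M2) and \eqref{eq:repl} give
\[
\E_\Xi\,\ft(F,\psi;\phi^m)\to\ft(F,\psi;\Xi).
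\]
The square of a density is the density of two copies of the motif on disjoint indices, and that motif is again oriented. By (M3), it follows that $\ft(F,\psi;\phi^m)\to\ft(F,\psi;\Xi)$ in $L^2(\Xi)$.

Next we compute the cost. For an injection $\iota:[\ell]\to[m]$ fixing $1$ and $2$, put
\[
d_\iota=\chi\big((p_{\iota(u)\iota(w)1})_{u\ne w}\big)-\chi\big((Y_{\iota(u)\iota(w)1})_{u\ne w}\big).
\]
On the block indexed by $(1,2,1)$, the function $D\Phi(\phi^m_s)$ differs from $\nabla^{[m]}_{121}$ by the average of the $d_\iota$, up to $O(1/m)$. Suppose the images of $\iota$ and $\iota'$ meet only in $\{1,2\}$. Then a monomial of $d_\iota$ and a monomial of $d_{\iota'}$ are indexed by disjoint motifs whose union is oriented. So $\E_\Xi[d_\iota d_{\iota'}]=0$ by \eqref{eq:repl}. Hence the average of the $d_\iota$ tends to $0$ in $L^2(\Xi)$, and the value of $D\Phi(\phi^m_s)$ on this block tends to $\nabla_{121}$.

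The diagonal blocks contribute a vanishing amount to $J(\phi^m)$, since $\beta$ is integrable. By (M2), all other blocks contribute equally in expectation. Lemma \ref{lem:stab} now gives $\E_\Xi J(\phi^m)\to I(\Xi)$.

Finally, enumerate the pairs $(F,\psi)$ with $F$ oriented and $\psi$ in a countable dense set of continuous weights. There are $N_m\to\infty$ and events $A_m$ with $\Xi(A_m)\to1$ on which the first $N_m$ densities of $\phi^m$ are within $1/N_m$ of their limits. Since $J\ge0$, some outcome in $A_m$ has $J(\phi^m)\le\E_\Xi J(\phi^m)/\Xi(A_m)$. These realizations have the required properties. Convergence for general $\psi$ follows by approximation in $L^1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:adm}}
Interlacing two sequences shows that $\lim\Pi(\phi^m)$ depends only on the limits of the oriented densities. So we may define $\bar\Pi(\Xi)=\lim\Pi(\phi^m)$, where $\phi^m$ is any sequence whose oriented densities converge to those of $\Xi$. Then $\bar\Pi(\Xi_\phi)=\Pi(\phi)$, and a diagonal argument shows that $\bar\Pi$ is continuous on $\bM$.

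By Theorem \ref{thm:main} and the contraction principle \cite[Theorem 4.2.1]{DZ}, $\Pi(H^n)$ satisfies the LDP with rate function
\[
\bar J(z)=\inf\{I(\Xi):\bar\Pi(\Xi)=z\}.
\]
This function is lower semicontinuous and satisfies $\bar J(\Pi(\phi))\le J(\phi)$. Hence $\bar J\le J_\Pi$. Conversely, if $\bar\Pi(\Xi)=z$, Proposition \ref{prop:relax} gives $\phi^m$ with $\Pi(\phi^m)\to z$ and $\limsup J(\phi^m)\le I(\Xi)$. Hence $J_\Pi\le\bar J$. \qed

\subsection{Proof of Corollary \ref{cor:BBR}}
(a) For bounded $\psi$, the integral $\int_\Gamma\psi\phi$ is a density of the one-edge motif. So the identity map into the weakly compact set $\cW$ is admissible. If $\Phi=0$, then $J$ is convex and continuous for the $L^2$ norm, hence weakly lower semicontinuous.

(b) Let $F$ be an oriented graph with edges $(u_l,w_l)$, $l\le k$. Then $\ft(F,\Av(\phi)_t)$ is the density in $\phi$ of the oriented motif $\{(u_l,w_l,l):l\le k\}$, with weight
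\[
\prod_{l\le k}\frac{T\,\one_{U_\epsilon(t)}(\tau_l)}{|U_\epsilon(t)|}.
\]
Suppose the oriented densities of $\phi^m$ converge. By Lemma \ref{lem:sep}, $\widehat{\Av(\phi^m)_t}$ converges for each $t$. The paths $t\mapsto\Av(\phi)_t$ are Lipschitz in $L^1$, with a constant that depends only on $\epsilon$. So the convergence is uniform in $t$, and the map in (b) is admissible. \qed

\subsection{Proof of Theorem \ref{thm:occ}}
Let $\Pi(\phi)=\int_0^T\delta_{(s,\widehat{\phi_s})}ds$. Consider the functions $\psi(s)\ft(F,\hat f)$ with $\psi$ continuous and $F$ oriented. By Lemma \ref{lem:sep} and the Stone--Weierstrass theorem, they span a dense subalgebra of $C([0,T]\times\hS)$. Their integrals against $\Pi(\phi)$ are oriented motif densities. So $\Pi$ is admissible, and it remains to prove that $J_\Pi=K$.

Suppose $\beta$ is replaced by another kernel $\tilde\beta$. By \eqref{eq:Qlip}, both $J_s$ and $\widehat J_s$ change by at most
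\[
R\int_{[0,1]^2}\Big(|\beta_s-\tilde\beta_s|+2\sqrt{(|\beta_s|+|\tilde\beta_s|)|\beta_s-\tilde\beta_s|}\Big),
\]
uniformly in their arguments. The integral of this bound over $s$ tends to $0$ as $\tilde\beta\to\beta$ in $L^1$. It is therefore enough to prove $J_\Pi=K$ when $\beta$ is constant in time on each of finitely many intervals $U_k$. The same approximation shows that $\widehat J_s(\hat f)$ is jointly measurable, outside a null set of times.

For such $\beta$, write $J_{(k)}$ and $\widehat J_{(k)}$ for the costs on $U_k$. Then $K$ is the integral of the nonnegative lower semicontinuous function $\sum_k\one_{\operatorname{int}U_k}(s)\widehat J_{(k)}(\hat f)$. So $K$ is lower semicontinuous. Since $K(\Pi(\phi))\le J(\phi)$, we get $K\le J_\Pi$.

Conversely, fix $\nu\in\mathbb Y$ and $\delta>0$. Refine the $U_k$ so that their lengths are less than $\delta$. Partition $\hS$ into finitely many nonempty Borel sets $C_l$ of diameter less than $\delta$. Choose $f_{kl}\in\cS$ with $\widehat{f_{kl}}$ within $\delta$ of $C_l$ and
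\[
J_{(k)}(f_{kl})\le\inf_{C_l}\widehat J_{(k)}+\delta .
\]
Split $U_k$ into intervals of lengths $\nu(U_k\times C_l)$, and let $\phi_s=f_{kl}$ on the $l$th of them. Then $J(\phi)\le K(\nu)+T\delta$, and $\Pi(\phi)\to\nu$ as $\delta\to0$. Hence $J_\Pi\le K$. \qed

\section{Proofs of the rare event asymptotics}\label{sec:apps}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
Let $\Pi(\phi)=(\ft(\mathbf F,\phi_s))_{s\le T}$. For bounded $\psi$, the integral $\int\psi(s)\ft(F_l,\phi_s)\,ds$ is a density of the motif $E(F_l)\times\{1\}$. So $\Pi$ extends to a continuous map from $\bM$ to $\mathbb L$. The map $\Av:\mathbb L\to C([0,T];\RR^d)$ is also continuous, since it is continuous at each fixed time and its images are uniformly Lipschitz. Both LDPs follow from Theorem \ref{thm:main} by contraction.

Now let the $F_l$ be oriented. Then $\Pi$ is admissible, so the rate function on $\mathbb L$ is $J_\Pi$. This rate function is also the contraction of the affine function $K$ under the continuous affine map
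\[
\nu(ds,d\hat f)=\nu_s(d\hat f)\,ds\ \longmapsto\ \Big(\int\ft(\mathbf F,\hat f)\,\nu_s(d\hat f)\Big)_{s\le T}.
\]
Hence $J_\Pi$ is convex. Extend it by $+\infty$ to $L^2([0,T];\RR^d)$. Taking a lower semicontinuous envelope does not change the convex conjugate, so
\[
J_\Pi^*(\lambda)=\sup_{\phi\in\cW}\int_0^T\big[\lambda(s)\cdot\ft(\mathbf F,\phi_s)-J_s(\phi_s)\big]\,ds=\int_0^T\Lambda_s(\lambda(s))\,ds .
\]
To justify the last equality, note that for almost every $s$ the function $J_s$ is continuous for the $L^1$ norm. So the supremum defining $\Lambda_s$ can be restricted to a fixed countable subset of $\cS$, and near-maximizers can be chosen measurably in $s$.

By the Fenchel--Moreau theorem,
\[
J_\Pi(\theta)=\sup_{\lambda\in L^2}\int_0^T\big[\lambda(s)\cdot\theta(s)-\Lambda_s(\lambda(s))\big]\,ds\le K_{\mathbf F}(\theta).
\]
For the reverse inequality, enumerate $\mathbb Q^d$ starting with $0$. At each $s$, let $\lambda(s)$ be the best of the first $N$ points. Since $\Lambda_s$ is Lipschitz and $\Lambda_s(0)\le0$, monotone convergence as $N\to\infty$ gives $J_\Pi(\theta)\ge K_{\mathbf F}(\theta)$.
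\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
The map $\Pi(\phi)=T^{-1}\int_0^T\ft(F,\phi_s)\,ds$ is admissible. Put $x_0=(p^*)^k$. The function $\breve q$ is continuous, convex and nonnegative, and it vanishes at $x_0$. So $q_+(y):=\breve q(y\vee x_0)$ is continuous, convex and nondecreasing, and $q_+\le q$.

As in \cite{CD}, H\"older's inequality gives $\ft(F,f)\le\int f^k$. By Jensen's inequality,
\[
J(\phi)=\int_\Gamma q(\phi^k)\ge T\,q_+\Big(\frac1T\int_\Gamma\phi^k\Big)\ge T\,q_+(\Pi(\phi)).
\]
Hence $J_\Pi\ge Tq_+$ on $[0,1]$.

Conversely, let $y\in[x_0,1]$. There are $y_1,y_2,t\in[0,1]$ with $y=ty_1+(1-t)y_2$ and $\breve q(y)=tq(y_1)+(1-t)q(y_2)$. Let $\phi$ equal $y_1^{1/k}$ up to time $tT$ and $y_2^{1/k}$ afterwards. Then $\Pi(\phi)=y$ and $J(\phi)=T\breve q(y)$.

Thus $J_\Pi=T\breve q$ on $[x_0,1]$. This function is continuous and nondecreasing there, so its infima over $[x,1]$ and $(x,1]$ both equal $T\breve q(x)$. Theorem \ref{thm:adm} completes the proof.
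\end{proof}

\section{LDP for the dynamical system}\label{sec:dyn}

\begin{proof}[Proof of Theorem \ref{thm:dyn}]
The Picard iterates for \eqref{eq:ode} are uniformly bounded, and they converge to the unique solution uniformly in $(\phi,t,x)$. By Gr\"onwall's inequality, $|u^n_i(t)-u^{H^n}(t,x)|$ tends to $0$ uniformly in $i$, $x\in Q^n_i$, $t$ and the trajectory of the network. So the empirical measure is exponentially equivalent to $\Pi(H^n)$. By \cite[Theorem 4.2.13]{DZ} and Theorem \ref{thm:adm}, it suffices to show that $\Pi$ is admissible.

Let $\mathfrak A$ be the linear span of the functions of $(\phi,t,x_1)$ of the form
\[
\int\psi(t,x_1,\dots,x_m,s_1,\dots,s_m)\prod_{(i,j,k)\in F}\phi(x_i,x_j,s_k)\,dx_2\cdots dx_m\,ds_1\cdots ds_m ,
\]
where $\psi$ is bounded and measurable and $F$ is an oriented motif. The space $\mathfrak A$ contains $z$. It is an algebra, since two motifs can be glued at the vertex $1$ with all other indices kept distinct. Using a new time index, we see that it is also closed under the operations
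\[
A\mapsto\int_0^tA(s,x)\,ds,\qquad(A,A')\mapsto\int_0^t\!\!\int_0^1\phi(x,y,s)A(s,x)A'(s,y)\,dy\,ds .
\]
Approximate $f_0$ and $D_0$ by polynomials on a bounded set. By induction, every Picard iterate lies in the uniform closure of $\mathfrak A$, and hence so does $u^\phi(t,x)$.

Consequently, for every polynomial $P$ and all times $t_1,\dots,t_l$, the integral
\[
\int_0^1P\big(x,u^\phi(t_1,x),\dots,u^\phi(t_l,x)\big)\,dx
\]
is a limit, uniform in $\phi$, of linear combinations of oriented motif densities. The paths $u^\phi(\cdot,x)$ are uniformly bounded and uniformly Lipschitz. So the measures $\Pi(\phi)$ are supported on a fixed compact set, on which convergence of these integrals implies weak convergence. Thus $\Pi$ is admissible.
\end{proof}

\section{An auxiliary result}\label{sec:aux}

For symmetric kernels the following facts are classical \cite{Lov}. Compactness of $(\hS,\delta_\square)$ for nonsymmetric kernels is the case of $\{0,1\}$-valued weights in \cite[Theorem 1.3]{ADW}. We include the short argument that oriented graphs suffice to generate the topology.

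\begin{lem}\label{lem:sep}
The functions $\ft(F,\cdot)$, for $F$ oriented, are continuous on $\hS$ and separate its points. Hence a sequence in $\hS$ converges if and only if all these densities converge.
\end{lem}

\begin{proof}
Replace $f$ by $f'$ on one edge $(u,w)$ of $F$ at a time. No other edge joins $u$ and $w$. So when the other variables are fixed, the remaining factors split into a function of $x_u$ times a function of $x_w$. This gives $|\ft(F,f)-\ft(F,f')|\le|E(F)|\,d_\square(f,f')$, and continuity follows.

For separation, let $\xi_1,\dots,\xi_m$ be independent and uniform. For each unordered pair, choose one of its two orientations $(i,j)$ by a fair coin, and keep that edge with probability $f(\xi_i,\xi_j)$. By inclusion--exclusion, the law of the resulting graph $\eta$ is determined by the oriented densities of $f$.

Given the $\xi_i$, distinct unordered pairs are independent, and $2\eta_{ij}$ has mean $f(\xi_i,\xi_j)$. Let $f_m$ be the block kernel with these means as values and zero diagonal blocks. By Hoeffding's inequality and a union bound over $4^m$ pairs of vertex sets, $d_\square(2h_\eta,f_m)\to0$ in probability. After the vertices are ordered by their labels, $\E\|f_m-f\|_1\to0$ by \eqref{eq:GC} and Lemma \ref{lem:stab}(a). So $\delta_\square(2h_\eta,f)\to0$ in probability, and the oriented densities determine $\hat f$. The last assertion follows from compactness.
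\end{proof}

\end{document}
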